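\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conju}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\defin}[1]{\textbf{#1}}
\numberwithin{equation}{section}

\title{Moving lanterns and the geography of Stein fillings in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bound on the Euler characteristics of fillings of planar spinal open books does not extend from contact $3$-manifolds to contact $5$-manifolds. There is a Stein surface $V$, Lefschetz fibered by six-holed spheres, such that the boundary of the product of $V$ with a one-holed torus has Stein fillings with arbitrarily large third Betti number. Among fillings that fiber over a product of two surfaces, we determine exactly for which pairs of surfaces this can happen.
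\end{abstract}

\maketitle

\section{Introduction}

Stipsicz \cite{St} conjectured that the Stein fillings of a closed contact $3$-manifold realize only finitely many Euler characteristics and signatures. This is false in general, by work of Baykur and Van Horn-Morris \cite{BV}, but it is true when the pages have genus zero. Kaloti \cite{Ka} proved it for planar open books, and Lisi and Wendl \cite{LW} for all planar \emph{spinal} open books, the structures that bound Lefschetz fibrations over bases of any genus. Genus zero pages also make sense in higher dimensions. For Acu's \emph{iterated planar} contact manifolds, the Weinstein conjecture holds and fillings have connected boundary \cite{Ac,AM}. Acu, Etnyre and Ozbagci \cite{AEO} posed the general problem of deciding which consequences of planarity survive in higher dimensions, including the constraints on fillings. We show that the geography bound for planar spinal open books does not survive, even when the monodromy is trivial.

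\begin{thm}\label{thm:main}
Let $\Sigma$ be a torus with one boundary component. There is a $4$-dimensional Weinstein domain $V$, with an allowable Lefschetz fibration over $\Sigma$ whose fiber is a six-holed sphere, such that the contact $5$-manifold $M=\p(V\times\Sigma)$ has Stein fillings $W_0,W_1,W_2,\dots$ with
\[
\chi(W_m)=-18-2m .
\]
\end{thm}

\begin{cor}
The third Betti numbers of the Stein fillings of $M$ are unbounded.
\end{cor}

\begin{proof}
A $6$-dimensional Stein domain has handles of index at most $3$. Hence $b_1(W_m)=b_1(M)$ and $b_3(W_m)=1-b_1(M)+b_2(W_m)-\chi(W_m)\ge 2m+19-b_1(M)$.
\end{proof}

Let us explain in what sense $M$ is planar. Given compact oriented surfaces $P$ and $\Sigma$ with boundary, we consider $6$-manifolds $W\to P\times\Sigma$ fibered by genus zero surfaces $F$, with some nodal fibers. We require that $W\to\Sigma$ be a Lefschetz fibration whose fibers are allowable Lefschetz fibrations over $P$. We call these \defin{planar families}; the precise definition is in \S\ref{sec:families}. The boundary of $W$ is the union of a spine $\p F\times(P\times\Sigma)$ and a region that maps to $\p(P\times\Sigma)$ with planar fibers, which are nodal over a link. When $P$ and $\Sigma$ are disks, this is an iterated planar open book. Allowing other bases is the same step that leads from open books to spinal open books in dimension three.

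All the fillings in Theorem~\ref{thm:main} are planar families. Within that class we can say exactly when the boundary controls the Euler characteristic.

\begin{thm}\label{thm:dichotomy}
Let $P$ and $\Sigma$ be compact connected oriented surfaces with nonempty boundary.
\begin{enumerate}
\item Suppose $P$ has genus zero or $\Sigma$ is a disk. Then any two planar families over $P\times\Sigma$ that agree over $P\times\p\Sigma$ have the same number of Lefschetz critical points and the same Euler characteristic.
\item In every other case there are planar families $W_m$, $m\ge0$, over $P\times\Sigma$ that agree over $P\times\p\Sigma$, are Stein fillings of a single contact manifold, and satisfy $\chi(W_m)=\chi(W_0)-2m$.
\end{enumerate}
\end{thm}

The construction also produces relations among Dehn twists. These have no counterpart on a planar surface, where a nonempty product of positive twists about essential curves is nontrivial in the abelianization.

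\begin{cor}\label{cor:commutator}
Let $V$ be as in Theorem~\ref{thm:main}. For each $m\ge1$, some product of $2m$ positive Dehn twists about Lagrangian spheres is a single commutator in $\pi_0\operatorname{Symp}_c(V)$.
\end{cor}

\begin{remark}
Higher-dimensional contact manifolds with many Stein fillings were found by Oba \cite{Ob1,Ob2}, Lazarev \cite{La} and Zhou \cite{Zh}. Relations between products of different numbers of Dehn twists appear in \cite{Ob2,Av}. What is new in Theorem~\ref{thm:main} is that the topology is unbounded in the presence of genus zero pages. In dimension three, planar contact manifolds can have infinitely many Stein fillings \cite{Ba}, but their Euler characteristics remain bounded.
\end{remark}

Here is an outline of the proof. The lantern relation on a four-holed sphere equates three interior twists with four boundary twists. Consider a Lefschetz fibration over $P$ that contains both sets of vanishing cycles. Move the three interior critical values around a circle in $P$, and move the other four around the same circle in the opposite direction. Each motion alone twists the horizontal boundary, but the two twistings cancel, so we get a loop of fibrations that is constant near the boundary.

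Now take two lanterns that share one boundary curve $\delta$, and move them along two circles in $P$ that cross once. This gives a family parametrized by a torus. Its critical values collide many times, with both signs. In all but one of these collisions the two vanishing cycles are disjoint and not isotopic, so nothing happens to the total space. The same phenomenon underlies the negative nodes of Auroux and Katzarkov \cite{AK}. The remaining collision, of $\delta$ with $\delta$, is positive, and smoothing it creates two Lefschetz critical points. Base change then multiplies the critical points without changing the boundary.

Building large fillings from Lefschetz fibrations over bases of positive genus is the idea of \cite{BKM,BV}. Our Weinstein structures come from the version of Thurston's argument for $J$-convex functions in \cite{LVW}. Part (1) of Theorem~\ref{thm:dichotomy} uses relative self-intersection numbers of multisections, as in \cite{LW}.

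We do not settle the case in which both bases are disks. There, Theorem~\ref{thm:dichotomy} controls only fillings that are planar families, and it suggests the following.

\begin{conju}
The Stein fillings of an iterated planar contact $5$-manifold have bounded Euler characteristic.
\end{conju}

\section{The proof}

\subsection{Planar families}\label{sec:families}

Let $P$ and $S$ be compact connected Riemann surfaces with $\p P\ne\emptyset$. The surface $S$ may be closed. Let $F$ be a compact connected surface of genus zero with $k\ge1$ boundary circles, and let $A$ be the disjoint union of $k$ copies of the annulus $\{\frac12\le|v|\le1\}\subset\CC$.

A \defin{planar family} over $P\times S$ is a compact $6$-manifold with corners $E$ with a smooth map
\[
\pi=(x,\Pi)\colon E\to P\times S
\]
whose regular fibers are copies of $F$, together with a smoothly varying complex structure on the smooth parts of the fibers. We impose four conditions.
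\begin{enumerate}
\item[(F1)] $\p E$ is the union of $\pi^{-1}(\p(P\times S))$ and a \emph{horizontal} face. A neighborhood of the horizontal face is identified with $A\times P\times S$, holomorphically on each fiber, so that the face is $\{|v|=1\}$.
\item[(F2)] The critical points of $\pi$, called \emph{nodes}, do not lie over $\p P\times S$. Near each node, $E$ is identified over $P\times S$, holomorphically on each fiber, with one of the hypersurfaces
\begin{equation}\label{eq:models}
uv=x-\gamma(s)\qquad\text{or}\qquad uv=(x-\gamma(s))^2-t(s)
\end{equation}
in $\CC^2\times P\times S$. Here $x$ also denotes a holomorphic coordinate on $P$, the function $\gamma$ is smooth, and the node has $u=v=0$. In the second model, $t$ is a holomorphic coordinate in the interior of $S$, and the node lies over $t=0$.
\item[(F3)] Every irreducible component of every fiber has nonempty boundary.
\item[(F4)] Over a collar of $\p P\times S$, the family is the product of $S$ with an $F$-bundle over a collar of $\p P$, compatibly with (F1) and with the complex structures.
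\end{enumerate}

In the first model, $(u,v,s)$ are coordinates on $E$ and $\Pi$ is a submersion. In the second, $(u,v,z)$ with $z=x-\gamma(s)$ are coordinates, and $t=z^2-uv$. So $\Pi\colon E\to S$ is a Lefschetz fibration whose critical points are the nodes of the second kind. If there are $n$ of them and $V$ is a regular fiber of $\Pi$, then
\begin{equation}\label{eq:chi}
\chi(E)=\chi(V)\chi(S)-n .
\end{equation}
The map $x\colon V\to P$ is an allowable Lefschetz fibration. By (F1) and (F4), the union of the boundaries of the fibers of $\Pi$ has a neighborhood $U\times S$, where $U$ is a neighborhood of $\p V$.

The following observation will be used twice.
\begin{itemize}
\item[$(*)$] Every vector in $\ker d\pi$ is a limit of vectors in $\ker d\pi$ at regular points of $\pi$. The same holds for $\Pi$.
\end{itemize}
Indeed, at a node $\ker d\pi$ is the $(u,v)$-plane, and $(u_0,-v_0)$ is tangent to the fiber at the point $(\epsilon u_0,\epsilon v_0)$. At a critical point of $\Pi$, a vector $w$ lies in $\ker dt$ at the point $\epsilon w'$ whenever $w'$ is orthogonal to $w$ for the quadratic form $z^2-uv$.

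\subsection{Weinstein structures}

For an almost complex structure $J$ and a function $f$, write
\[
\lambda_f=-df\circ J,\qquad L_f(w)=d\lambda_f(w,Jw).
\]
If $w$ is tangent to an almost complex submanifold, then $L_f(w)$ depends only on the restrictions of $f$ and $J$ to that submanifold. At a critical point of $f$ we have $L_f(w)=\operatorname{Hess}f(w,w)+\operatorname{Hess}f(Jw,Jw)$. We shall use three further elementary facts.
\begin{enumerate}
\item[(A)] Let $0\to B'\to B\to B''\to0$ be an exact sequence of real vector bundles, with complex structures on $B'$ and $B''$. The complex structures on $B$ that make both maps complex linear form a nonempty affine space.
\item[(B)] Let $L$ and $Q$ be continuous functions on a compact set with $Q\ge0$, and suppose $L>0$ wherever $Q=0$. Then $L+KQ>0$ for all large $K$.
\item[(C)] Let $p$ be a submersion to a surface carrying a Liouville form $\mu$, and let $\lambda$ be a $1$-form with $d\lambda$ nondegenerate on the fibers of $p$. On compact sets, $\lambda+Kp^*\mu$ is a Liouville form for large $K$, and its Liouville field $Z_K$ satisfies $dp(Z_K)\to Z_\mu$ as $K\to\infty$.
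\end{enumerate}
For (C), let $H$ be the $d\lambda$-orthogonal complement of the fibers and write $d\lambda|_H=c\,p^*d\mu$. The $H$-component $Z^H$ of $Z_K$ then satisfies $(K+c)\,\iota_{Z^H}p^*d\mu=Kp^*\mu+\lambda$ on $H$.

On a compact Riemann surface with boundary, we use $h$ to denote a strictly subharmonic function for which the boundary is the regular maximal level set.

\begin{lemma}\label{lem:convex}
Every planar family $E$ admits an almost complex structure $J$ and a function $\phi$ with the following properties.
\begin{enumerate}
\item $\Pi$ is $J$-holomorphic, and near its critical points $J$ is standard in the coordinates $(u,v,z)$.
\item $L_\phi>0$ on all nonzero vectors in $\ker d\Pi$.
\item After shrinking $U$, the structure $J$ is a product on $U\times S$ and $\phi$ is independent of $s$ there. The Liouville field of $\lambda_\phi$ on $U$ points transversely outward along both faces of $\p V$.
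\end{enumerate}
\end{lemma}

\begin{proof}
Away from the critical points of $\Pi$, we first choose a complex structure on $\ker d\Pi$ that extends the one on the fibers of $\pi$ and makes $dx$ complex linear. Such structures exist locally, by (A) at regular points of $\pi$ and by \eqref{eq:models} at nodes. A convex combination of them squares to $-1$ at regular points of $\pi$ by (A), hence everywhere by continuity. So we can patch them together. We keep the standard structure near the critical points of $\Pi$, a structure independent of $s$ on $U\times S$, and the product structure near the horizontal face. A second application of (A) extends the result to $J$, satisfying (1) and equal to a product on $U\times S$.

Next we find $f_0\colon E\to\RR$ with $L_{f_0}>0$ on $\ker d\pi\setminus0$. Fix a fiber of $\pi$. By (F3), each irreducible component embeds holomorphically in $\CC$, with coordinate $y$ say. Let $p(y)$ be a polynomial whose zeros are simple and are exactly the nodes on that component. The function $|p|^2+|yp|^2$ is strictly subharmonic, since $p$ and $p'$ have no common zero, and it has a nondegenerate minimum with value $0$ at each node. Extend these functions to a neighborhood of the fiber in $E$. Near a node, use the extension $f'(u)+f''(v)$, where $f'$ and $f''$ are the functions on the two branches. This extension is critical at the node and has positive definite Hessian on the $(u,v)$-plane. So its form $L$ is positive on $\ker d\pi\setminus0$ along the fiber, and by compactness also along nearby fibers.

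If $\rho$ is a function on $P\times S$, then $L_{(\rho\circ\pi)f}=(\rho\circ\pi)L_f$ on $\ker d\pi$. This is clear at regular points and follows at nodes from $(*)$. A partition of unity on $P\times S$ therefore produces $f_0$. By (F4), we can take $f_0$ independent of $s$ over a neighborhood of $\p P\times S$.

Scale $f_0$ so that $|f_0|<\frac12$. On $A\times P\times S$, replace it by a regularized maximum of $f_0$ and $r=4|v|^2-2$. The resulting function $f$ still has $L_f>0$ on $\ker d\pi\setminus0$. It equals $r$ near the horizontal face and is independent of $s$ on a smaller $U\times S$.

Finally, set $\phi=f+K_1\,h\circ x$. On $\ker d\Pi$ we have $L_{h\circ x}(w)=L_h(dx(w))$, because $x$ is holomorphic on the fibers of $\Pi$ and because of $(*)$. This quantity is nonnegative and vanishes exactly on $\ker d\pi$. Applying (B) to the unit vectors in $\ker d\Pi$ gives (2) for large $K_1$. Near the horizontal face of $V$, the form $\lambda_\phi$ is a product Liouville form, so its Liouville field points outward. Along the face over $\p P$, the field points outward for large $K_1$ by (C).
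\end{proof}

Let $\Sigma$ be a compact connected Riemann surface with nonempty boundary. Call a smooth map $g\colon\Sigma\to S$ \defin{admissible} if every preimage of a critical value of $\Pi$ is an interior point near which $g$ is biholomorphic. Then $W_g=g^*E$ is a planar family over $P\times\Sigma$.

\begin{prop}\label{prop:weinstein}
After rounding corners, $V$ and $W_g$ are Weinstein domains. Up to contactomorphism, the boundary of $W_g$ depends only on the germ of $g$ along $\p\Sigma$. If $g$ is constant, then $W_g=V\times\Sigma$ with a product Liouville form.
\end{prop}

\begin{proof}
Pull back $\phi$ and the complex structure on $\ker d\Pi$ to $W_g$, and keep the same notation. By (A), we can extend the latter to an almost complex structure $J$ for which $\Pi\colon W_g\to\Sigma$ is holomorphic. We take $J$ standard near the critical points, and a product on $U\times\Sigma$ and wherever $g$ is locally constant near $\p\Sigma$. If $g$ is constant, we take the product everywhere. Maps $g$ with the same germ along $\p\Sigma$ give a common compact neighborhood $N$ of $\p W_g$, and we use the same $J$ on $N$ for all of them.

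Let $\Phi_K=\phi+K\,h\circ\Pi$. Then $L_{h\circ\Pi}=L_h\circ d\Pi$, and $L_\phi>0$ on $\ker d\Pi\setminus0$. By (B), $L_{\Phi_K}>0$ for large $K$, so $\omega=d\lambda_{\Phi_K}$ is a symplectic form taming $J$. Its Liouville field $Z$ points outward along $\p V\times\Sigma$ by Lemma~\ref{lem:convex}(3), and along $\Pi^{-1}(\p\Sigma)$ for large $K$ by (C).

On $N$, the form $\lambda_{\Phi_K}$ does not depend on $g$, and it has these properties for all $K\ge K_0$ with $K_0$ independent of $g$. For $K$ in any compact subinterval of $[K_0,\infty)$, we can round the corners by a single hypersurface in $N$ transverse to all the fields $Z$. Gray stability then shows that the contact boundary is independent of $K$, and hence depends only on the germ of $g$.

It remains to find a Lyapunov function. Perturb $\Phi=\Phi_K$ in the interior to make it Morse. Then
\[
d\Phi(Z)=\lambda_\Phi(JZ)=\omega(Z,JZ),
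\]
and $|d\Phi|$ is comparable to $|Z|$, so $Z$ is gradient-like for $\Phi$. Take a collar of the rounded boundary with coordinate $\rho\in[-\epsilon,0]$ and $Z=\p_\rho$. There, replace $\Phi$ by $(1-\kappa)\Phi+\kappa\cdot(C+\rho)$, where $\kappa(\rho)$ increases from $0$ to $1$ and $C-\epsilon>\max\Phi$. The new function still increases along $Z$ and has the boundary as its regular maximal level set. The same argument applies to $(V,\phi)$.
\end{proof}

By Eliashberg's theorem \cite[Theorem 1.1]{CE}, every Weinstein domain is Weinstein homotopic to one that comes from a Stein structure. So each $W_g$ is a Stein filling of its contact boundary.

\subsection{A family over the torus}

Let $S=\CC/(\ZZ+i\ZZ)$, with coordinate $s=s_1+is_2$.

\begin{prop}\label{prop:torus}
Suppose $P$ has positive genus. For a suitable complex structure on $P$, there is a planar family $E\to P\times S$ with six-holed spheres as fibers such that $\Pi$ has exactly two critical points. The two critical values are distinct and lie on the circle $\{s_1=0\}$. Each regular fiber $V$ of $\Pi$ contains $14$ nodes.
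\end{prop}

\begin{proof}
Choose the complex structure so that $P$ contains, in its interior, the torus $\CC/(\ZZ+i\ZZ)$ with a small disk about $(1+i)/2$ removed. This subsurface contains the annulus $R=\{|\im x|\le\frac14\}$ and its rotation $-iR$. Both annuli are nonseparating.

\smallskip\noindent\emph{Step 1: the lantern.}
Blow up the four base points of a generic pencil of conics. This gives a holomorphic fibration $Y\to\CP^1$ by spheres, with four disjoint sections $C_0,\dots,C_3$. Their normal bundles $N_j$ have degree $-1$. There are three nodal fibers, each of which separates the sections into two pairs. Choose the coordinate on $\CP^1$ so that $\infty$ is a regular value. Let $n_j$ be a meromorphic section of $N_j$ with a simple pole at $0$ and no other zeros or poles.

Identify disjoint neighborhoods of the $C_j$, containing no nodes, with the unit disk bundles $\{|u|\le1\}\subset N_j$ for suitable Hermitian metrics. We make these identifications fiber-preserving and holomorphic on each fiber. This is possible because local identifications with derivative the identity along $C_j$ can be patched by a partition of unity on $\CP^1$.

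\smallskip\noindent\emph{Step 2: moving it.}
For $s_1\in\RR/\ZZ$, define points of $R$ by
\[
c(s_1)=-s_1-\tfrac{i}{10},\qquad \gamma_j(s_1)=s_1+\tfrac{ij}{20}\quad(j=0,1,2,3).
\]
Choose a smooth map $Q$ from the disk $\{|y|\le\frac1{40}\}$ to $\CP^1$ with three properties: it equals $\infty$ near the boundary; it maps a smaller disk by $y\mapsto\Lambda y$ onto a disk $D\subset\CC$ whose interior contains the three critical values; and it maps all other points outside $D$. Define $q\colon P\times S\to\CP^1$ by
\[
q(x,s)=Q(x-c(s_1))\ \text{ if } |x-c(s_1)|\le\tfrac1{40},\qquad q(x,s)=\infty\ \text{ otherwise.}
\]
The pullback $q^*Y\to P\times S$ is a smooth manifold. Its nodes have the first form in \eqref{eq:models} and lie over three disjoint graphs $x=c(s_1)+\text{const}$.

We claim that for each $j$ there is a smooth function $\zeta_j\colon P\times S\to\CC$ such that
\begin{itemize}
\item $\zeta_j$ vanishes exactly on the graphs of $\gamma_j$ and $c$;
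\item near these graphs it is a nonvanishing smooth multiple of $x-\gamma_j$ and of $x-c$ respectively;
\item it is independent of $s$ outside $R$.
\end{itemize}
Put $w=e^{2\pi ix}$ and begin with the function $(w-e^{2\pi i\gamma_j})(w-e^{2\pi ic})$ on $R\times S$. It can be written as
\begin{align*}
&e^{2\pi i(\gamma_j+c)}\,(1-we^{-2\pi i\gamma_j})(1-we^{-2\pi ic})&&\text{for }\im x\ge\tfrac15,\\
&w^2\,(1-w^{-1}e^{2\pi i\gamma_j})(1-w^{-1}e^{2\pi ic})&&\text{for }\im x\le-\tfrac15.
\end{align*}
In each line, both factors in parentheses have positive real part, so they have single-valued logarithms. Cut these logarithms off near $\p R$. The function then equals $e^{2\pi i(\gamma_j+c)}$ near one boundary circle of $R$ and $w^2$ near the other. Both expressions are independent of $s$, \emph{because $\gamma_j+c$ is constant}. Since $P\setminus R$ is connected and contains $\p P$, they extend over $P\setminus R$ to a nowhere zero function of $x$ alone. This proves the claim.

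The zero of $\zeta_j$ along the graph of $c$ cancels the pole of $q^*n_j$. Hence
\[
\sigma_j=\zeta_j\cdot q^*n_j
\]
is a smooth section of $q^*N_j$. It vanishes exactly on the graph of $\gamma_j$, and there it is $x-\gamma_j$ times a nonvanishing section. Outside $R$, the map $q$ is constant and $\sigma_j$ is independent of $s$.

Repeat this construction in the annulus $-iR$, with the points
\[
c'(s_2)=-i\,c(s_2),\qquad \gamma_j'(s_2)=-i\,\gamma_j(s_2).
\]
We obtain a second family $q'^*Y$, with sections $\sigma_j'$ of $q'^*N_j$.

\smallskip\noindent\emph{Step 3: the collision.}
We have $\gamma_0-\gamma_0'=s_1+is_2=s$. So the graphs of $\gamma_0$ and $\gamma_0'$ meet only at $(x,s)=(0,0)$, and none of the other twelve graphs passes through that point. Near it, set $z=x-\frac12(\gamma_0+\gamma_0')$ and $\tau=s/2$. Then
\[
\sigma_0\otimes\sigma_0'=(z^2-\tau^2)\,e
\]
for a nonvanishing section $e$ of $q^*N_0\otimes q'^*N_0$.

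Take $\rho>0$ so small that the region $\{|\tau|\le\rho,\ |z|\le3\rho\}$ lies in this neighborhood and misses the other graphs. Choose cutoff functions with values in $[0,1]$: let $\kappa_1(\tau)$ equal $1$ for $|\tau|\le\rho/2$ and be supported in $|\tau|<\rho$, and let $\kappa_2(z)$ equal $1$ for $|z|\le2\rho$ and be supported in $|z|<3\rho$. Fix $0<\eta<\rho^2/4$. Let $\sigma$ be the section that equals
\[
\bigl(z^2-\tau^2-\eta\,\kappa_1(\tau)\kappa_2(z)\bigr)\,e
\]
in this region and equals $\sigma_0\otimes\sigma_0'$ elsewhere.

The zeros of $\sigma$ in the region satisfy $|z|<2\rho$. So near them $\sigma=(z^2-G(\tau))e$, where $G=\tau^2+\eta\kappa_1$. A zero of $G$ has $|\tau|^2\le\eta$, which forces $\kappa_1=1$ nearby. Thus $G$ vanishes exactly at $\tau=\pm i\sqrt\eta$, and it is a holomorphic coordinate near each of these two points. Near every zero of $\sigma$ with $G\ne0$, the section $\sigma$ is a nonvanishing multiple of $x-\gamma(s)$ for a smooth function $\gamma$.

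\smallskip\noindent\emph{Step 4: gluing.}
Multiply $\sigma$ and the sections $\sigma_j,\sigma_j'$ for $j=1,2,3$ by a small constant, so that all have norm less than $\frac14$. Remove the eight disk bundles $\{|u|\le\frac12\}$ from $q^*Y$ and $q'^*Y$.

For $j=1,2,3$, attach to $q^*Y$ the neck
\[
\{(u,v)\in q^*N_j\oplus\CC \mid uv=\sigma_j,\ |u|<1,\ |v|\le1\}.
\]
The gluing is by the coordinate $u$ on $\{\frac12<|u|<1\}$, where $v=\sigma_j/u$ is determined. Attach three necks to $q'^*Y$ in the same way. Finally, join the two pieces by
\[
\{(u,v)\in q^*N_0\oplus q'^*N_0 \mid uv=\sigma,\ |u|<1,\ |v|<1\},
\]
glued to the first piece by $u$ and to the second by $v$. Call the result $E$. Its regular fiber consists of two four-holed spheres joined by an annulus, with a collar added at each of the six remaining holes.

We check the four conditions. In the six outer necks, $v$ takes values in the trivial bundle, and $u$ is determined by $v$ when $|v|\ge\frac12$. This gives (F1). Near $\p P$, all the data are independent of $s$, which gives (F4). At a node in a neck, choose local frames and absorb the nonvanishing factor into $u$. This gives the models \eqref{eq:models}, so (F2) holds. The second model occurs exactly twice, at $s=\pm2i\sqrt\eta$. For a regular value $s$, the fiber $V$ has $3+3$ nodes in the lanterns, $3+3$ in the outer necks and $2$ in the middle neck.

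For (F3), label the boundary circles $1,2,3,1',2',3'$. Each node separates its fiber and so partitions the labels into two sets. The partition is nontrivial in every case:
\begin{itemize}
\item a node in an outer neck splits off one label;
\item a node in a lantern splits off two unprimed or two primed labels;
\item a node in the middle neck separates the primed labels from the unprimed ones.
\end{itemize}
The seven graphs in $R$ are pairwise disjoint, and so are the seven in $-iR$. Hence a fiber has at most two nodes. If it has two, then one comes from each group and at most one lies in the middle neck, so their partitions differ. The end components of the fiber have boundary because the partitions are nontrivial. The middle component, if there is one, has boundary because the partitions differ.
\end{proof}

\subsection{Base change}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(2) and Theorem~\ref{thm:main}]
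Let $E$ be the family of Proposition~\ref{prop:torus}, and fix a complex structure on $\Sigma$. Since $\Sigma$ is not a disk, it contains a simple closed curve that is crossed exactly once by another closed curve or by a properly embedded arc. Let $[0,1]\times\RR/\ZZ$ be an annular neighborhood of the first curve, with positively oriented coordinates $(\rho,\theta)$. There is a smooth map $\vartheta\colon\Sigma\to\RR/\ZZ$, dual to the second curve or arc, that equals $\theta$ on this annulus. If $\Sigma$ has positive genus, we use two closed curves and take $\vartheta=0$ near $\p\Sigma$.

Let $\beta\colon[0,1]\to[0,1]$ be smooth and onto, with $\beta'>0$ on $(0,1)$ and all derivatives zero at the endpoints. Define $g_m\colon\Sigma\to S$ by
\[
g_m=\tfrac12+m\beta(\rho)+i\theta\ \text{ on the annulus},\qquad g_m=\tfrac12+i\vartheta\ \text{ elsewhere.}
\]
The critical values of $\Pi$ have $s_1=0$. So each has exactly $m$ preimages, and $g_m$ is an orientation-preserving local diffeomorphism at each of them. After precomposing with a diffeomorphism supported near these points, $g_m$ is admissible.

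Put $W_m=W_{g_m}$. The maps $g_m$ all agree near $\p\Sigma$. By Proposition~\ref{prop:weinstein}, the $W_m$ are therefore Stein fillings of one contact manifold. By \eqref{eq:chi},
\[
\chi(W_m)=\chi(V)\chi(\Sigma)-2m .
\]
This proves Theorem~\ref{thm:dichotomy}(2).

Now let $P$ and $\Sigma$ both be one-holed tori. Then $g_m$ agrees near $\p\Sigma$ with the constant map $\frac12$, so $\p W_m$ is contactomorphic to $\p(V\times\Sigma)$, where $V=\Pi^{-1}(\frac12)$. Since $\chi(V)=\chi(F)\chi(P)+14=(-4)(-1)+14=18$, we get $\chi(W_m)=-18-2m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:commutator}]
Near the critical points of $\Pi\colon W_m\to\Sigma$, the structure $J$ is integrable and the symplectic form is K\"ahler. The Liouville form is a product on $U\times\Sigma$ and near $\Pi^{-1}(\p\Sigma)$. So parallel transport defines a homomorphism from the fundamental group of the complement of the $2m$ critical values to $\pi_0\operatorname{Symp}_c(V)$, and this homomorphism kills $\p\Sigma$. A meridian of a critical value maps to the Dehn twist about a vanishing sphere \cite[Proposition 1.15]{Se}. In the fundamental group, the product of suitably chosen meridians equals the class of $\p\Sigma$ times a commutator.
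\end{proof}

\subsection{The bounded case}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(1)]
Let $W$ be a planar family over $B=P\times\Sigma$. By (F1), the boundary circles of the fibers are labeled consistently. Define the \emph{type} of a node to be the partition of the labels that it induces. The type is locally constant on the surface of nodes.

Two nodes in one fiber have different types. Indeed, they cut the fiber into three parts, each of which contains boundary circles by (F3). Together with \eqref{eq:models}, this shows that the nodes of a given type project to an embedded surface $\Delta\subset B$. This surface misses $\p P\times\Sigma$ and is a branched cover of $\Sigma$, and we orient it accordingly. Its branch points are the Lefschetz critical points of the given type. Let $b$ be their number.

Choose a nowhere zero vector field $\xi$ on $P$, and project it to the normal bundle of $\Delta$. The projection vanishes exactly at the branch points. Near a branch point, $\Delta=\{z^2=t\}$ and the projection is $2z\,dx(\xi)$, so the zero has index $+1$. Hence
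\[
b=\Delta\cdot\Delta_\xi ,
\]
where $\Delta_\xi$ is the push-off of $\Delta$ along $\xi$.

Let $\widetilde W$ be a second family that agrees with $W$ over $P\times\p\Sigma$. Define $\widetilde\Delta$ and $\widetilde b$ for the same type. Then $\p\Delta=\p\widetilde\Delta$, so $a=[\Delta-\widetilde\Delta]$ is a class in $H_2(B)=H_1(P)\otimes H_1(\Sigma)$, and
\[
b-\widetilde b=(\Delta-\widetilde\Delta)\cdot\Delta_\xi+\widetilde\Delta\cdot(\Delta_\xi-\widetilde\Delta_\xi)=a\cdot\Delta+a\cdot\widetilde\Delta .
\]
If $\Sigma$ is a disk, then $a=0$. If $P$ has genus zero, then $H_1(P)$ is generated by boundary circles. So $a$ is represented by tori in a thin collar of $\p P\times\Sigma$, and these tori miss both $\Delta$ and $\widetilde\Delta$. In either case $b=\widetilde b$. Summing over all types and applying \eqref{eq:chi} completes the proof.
\end{proof}

\end{document}
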